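\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dG}{\mathrm{div}_\Gamma}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bn}{\bm{\nu}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{\mathrm{d}}
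\newcommand{\ri}{\mathrm{i}}

\begin{document}

\title[Navier--Stokes equations on a freely moving surface]{Well-posedness and ill-posedness of the Navier--Stokes equations on a freely moving surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes equations for an incompressible fluid surface in $\mathbb{R}^3$ whose motion is determined by the fluid itself.
The viscosity is Newtonian or of nondegenerate $p$-Laplace type, and there is no bending energy.
We prove that the Cauchy problem is solvable in Sobolev spaces for all initial velocities near a given one if and only if the initial surface stress is positive definite.
Under this condition the problem is locally well-posed uniformly in the viscosity, so the Euler equations and the inviscid limit are also covered.
If the stress is negative definite at one point, then a generic smooth initial velocity admits no regular solution on any time interval.
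Without external forces, such velocities exist on every closed surface, arbitrarily close to the state of rest.
This answers the question of well-posedness raised by Olshanskii, Reusken, and Zhiliakov.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

\subsection{Problem settings and main results}
For $t\in[0,T]$, let $\Gamma_t$ be a closed moving surface in $\mathbb{R}^3$ with unit outward normal $\bn$ and scalar normal velocity $V_\Gamma$.
We write $\nabla_\Gamma$, $\dG$, and $\Delta_\Gamma$ for the tangential gradient, the surface divergence, and the Laplace--Beltrami operator, and set
\[
  \bP:=\mathbf{I}_3-\bn\otimes\bn, \quad \bW:=-\nabla_\Gamma\bn, \quad H:=\mathrm{tr}\,\bW.
\]
The thin-film limits in \cite{Miu17,Miu18,Miu26} lead to conservation laws on a \emph{given} moving surface.
We ask whether the conservation of mass and momentum determines the motion of the surface itself.
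Thus, $\Gamma_t$ is unknown, as are a velocity $\bv\colon\Gamma_t\to\mathbb{R}^3$ and a tension $\tau\colon\Gamma_t\to\mathbb{R}$ (the negative of the surface pressure).
The equations are
\begin{equation} \label{E:NS}
  \left\{
  \begin{aligned}
    \partial^\bullet\bv &= \dG\bs+\mathbf{f}+b\bn, \qquad \bs:=\tau\bP+\mu\bS, \\
    \dG\bv &= 0, \\
    V_\Gamma &= \bv\cdot\bn
  \end{aligned}
  \right.
  \qquad\text{on}\quad\Gamma_t.
\end{equation}
Here, $\partial^\bullet$ is the material derivative along $\bv$, $\mu\geq0$ is the viscosity, and
\[
  \bE:=\tfrac12\bP\{\nabla_\Gamma\bv+(\nabla_\Gamma\bv)^{\mathrm{T}}\}\bP, \quad \bS:=2(1+|\bE|^2)^{(p-2)/2}\bE
\]
with a fixed $p\in(1,\infty)$.
A force $\mathbf{f}\in C^\infty(\mathbb{R}^3)^3$ and a pressure difference $b\in\mathbb{R}$ are given and may be zero.
The main case is $p=2$, in which \eqref{E:NS} is the surface Navier--Stokes system of \cite{JaOlRe18,KoLiGi17}.

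We fix a smooth, closed, and connected surface $\Gamma_\ast$ with unit outward normal $\bN$, and a number $\delta>0$ smaller than the radius of a tubular neighborhood of $\Gamma_\ast$.
We write
\[
  \Gamma_t=\{y+h(y,t)\bN(y) \mid y\in\Gamma_\ast\}, \quad |h|\leq\delta,
\]
and regard functions on $\Gamma_t$ as functions on $\Gamma_\ast$.
For a short time this is no restriction.
The state $U=(h,\bv)$ is measured in the space
\[
  Y^k:=H^{k+1}(\Gamma_\ast)\times H^k(\Gamma_\ast)^3,
\]
whose norm $\|\cdot\|_k$ is defined by powers of $\Lambda:=(1-\Delta_{\Gamma_\ast})^{1/2}$.
The indices $k$, $m$, and $s$ are integers.

\begin{definition}
Let $m\geq9$.
A \emph{solution of class $Y^m$} is a function
\[
  U\in L^\infty(0,T;Y^m)\cap C([0,T];Y^{m-1}) \quad\text{with some}\quad T>0
\]
which satisfies $|h|\leq\delta$ and \eqref{E:NS} with some $\tau\in L^\infty(0,T;H^2(\Gamma_\ast))$.
\end{definition}

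As we see in Section \ref{SS:Ten}, the tension of a solution is determined at each time by
\begin{equation} \label{E:Ten}
  \cL\tau:=-\Delta_\Gamma\tau+H^2\tau=|\nabla_\Gamma\bv|^2-2|\bE|^2+\dG\mathbf{f}-bH+\mu\,\dG(\dG\bS).
\end{equation}
We use this equation to define $\tau[U]$ and $\bs[U]$ for any state $U$.
In particular, the initial stress can be computed from the initial data.

\begin{definition}
We regard $\bs[U]$ as a quadratic form on the tangent planes.
A state $U$ is \emph{taut} if $\bs[U]$ is positive definite at every point.
It is \emph{compressed} if $\bs[U]$ has a negative eigenvalue at some point, and \emph{strongly compressed} if $\bs[U]$ is negative definite at some point.
\end{definition}

When $\Gamma_0=\Gamma_\ast$, we identify the initial state $(0,\bv_0)$ with the element $\bv_0$ of
\[
  \cV^s:=\{\bv_0\in H^s(\Gamma_\ast)^3 \mid \dG\bv_0=0\}.
\]
We also use the Fr\'echet space $\cV^\infty:=\bigcap_s\cV^s$.
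The main result is the following criterion.

\begin{theorem} \label{T:Main}
Let $\mu>0$, $s\geq9$, and $\bv_\ast\in\cV^s$.
The following conditions are equivalent:
\begin{itemize}
  \item[(a)] every $\bv_0$ in some neighborhood of $\bv_\ast$ in $\cV^s$ admits a solution of class $Y^s$,
  \item[(b)] $\bv_\ast$ is taut.
\end{itemize}
\end{theorem}

Both implications come from stronger results, which include the case $\mu=0$.

\begin{theorem} \label{T:Well}
Let $s\geq9$ and $R\geq1$.
There exists $T>0$ with the following property.
Let $\mu\in[0,R]$, and let $U_0=(h_0,\bv_0)\in Y^s$ satisfy $\dG\bv_0=0$ and
\begin{equation} \label{E:Data}
  \|U_0\|_9\leq R, \quad |h_0|\leq\delta-R^{-1}, \quad \bs[U_0]\geq R^{-1}\bP.
\end{equation}
Then, \eqref{E:NS} has a taut solution $U\in C([0,T];Y^s)$ with $U(0)=U_0$ and $\sqrt{\mu}\,\bE\in L^2(0,T;H^s)$.
It is unique among all solutions of class $Y^9$, and it is smooth if $U_0$ is smooth.
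The mapping $(U_0,\mu)\mapsto U$ is continuous with values in $C([0,T];Y^s)$.
Moreover, if $\tilde U$ is the solution for another such pair $(\tilde U_0,\tilde\mu)$, then
\begin{equation} \label{E:Lip}
  \sup_{t\in[0,T]}\|U(t)-\tilde U(t)\|_5\leq c\bigl(\|U_0-\tilde U_0\|_5+|\mu-\tilde\mu|\bigr).
\end{equation}
\end{theorem}

\begin{theorem} \label{T:Ill}
Let $\mu\geq0$.
\begin{itemize}
  \item[(i)] Let $9\leq m\leq s\leq2m-7$.
  The compressed data in $\cV^s$ that admit a solution of class $Y^m$ form a meagre subset of $\cV^s$.
  \item[(ii)] The strongly compressed data in $\cV^\infty$ that admit a solution of class $Y^9$ form a meagre subset of $\cV^\infty$.
\end{itemize}
\end{theorem}

The compressed data and the strongly compressed data form open sets.
By Baire's theorem, the data without a solution are therefore dense in these sets.
Statement (i) allows the solution to lose about half of the derivatives, and (ii) allows an infinite loss.

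\begin{corollary} \label{C:Rest}
Let $\mu>0$, $\mathbf{f}=0$, and $b=0$.
On every surface $\Gamma_\ast$, each neighborhood of zero in $\cV^\infty$ contains an initial velocity that admits no solution of class $Y^9$.
\end{corollary}

\subsection{Physical interpretation of the criterion}
The normal component of the first equation of \eqref{E:NS} is
\begin{equation} \label{E:Normal}
  \bn\cdot\partial^\bullet\bv=\bs:\bW+\mathbf{f}\cdot\bn+b.
\end{equation}
When a surface is the limit of a thin layer between prescribed walls, a balance in the normal direction comes with an extra unknown.
For fluids it is the force exerted by the walls \cite{Miu18}.
For the $p$-Laplace equation it is the limit of the normal derivative, and the balance is an algebraic equation that always has a unique solution \cite{Miu26}.
A free surface has no such unknown, so \eqref{E:Normal} becomes an equation for its shape.

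The normal velocity enters $\bE$ only through the term $-V_\Gamma\bW$, so the viscosity does not smooth out ripples.
To leading order, a ripple with wave vector $\xi$ has frequency $(\xi\cdot\bs\xi)^{1/2}$ in the frame of the fluid.
It travels along a taut surface, and in a direction of compression it grows at a rate proportional to $|\xi|$.
Since $\bS$ is traceless, viscous shear always lowers the smaller eigenvalue of $\bs$.
Thus, inflation and spin help, whereas a large viscosity can destroy well-posedness.

\begin{proposition} \label{P:Ex}
Let $\mathbf{f}=0$ and $\bv_0\in\cV^9$.
\begin{itemize}
  \item[(i)] If $H<0$ on $\Gamma_\ast$, as on a sphere, then $\bv_0$ is taut for all large $b$.
  \item[(ii)] For $\mathbf{a}\in\mathbb{R}^3\setminus\{0\}$, the velocity $\bv_0+\ell\,\mathbf{a}\times y$ is taut for all large $\ell$.
  \item[(iii)] Let $b=0$, and let $\Gamma_\ast$ have Gaussian curvature $K>0$.
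  Then, $\bv_0$ is compressed if $\mu(\min K)\|\bS\|_{L^1}>\|\nabla_\Gamma\bv_0\|_{L^2}^2$.
\end{itemize}
\end{proposition}

By (iii), an unforced flow with $\bE\not\equiv0$ on such a convex surface is compressed once its Reynolds number is small enough.

\subsection{Literature overview}
The stress in \eqref{E:NS} with $p=2$ is that of Boussinesq and Scriven \cite{Scr60}.
The system was derived from balance laws in \cite{JaOlRe18}, from a variational principle in \cite{KoLiGi17}, and, for a given motion, by a formal thin-film limit in \cite{Miu18}.
These derivations are compared in \cite{BrReSc22}.
Miura justified thin-film limits for the Navier--Stokes equations around a fixed surface \cite{Miu20}, and for the heat and $p$-Laplace equations around a given moving surface \cite{Miu17,Miu26}.

Well-posedness of the tangential equations is known on a fixed surface \cite{EbiMar70,PrSiWi21} and on a given moving surface \cite{OlReZh22}.
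Olshanskii, Reusken, and Zhiliakov \cite[Section 2]{OlReZh22} singled out the well-posedness of the full system \eqref{E:NS} as a challenging problem.
The closest earlier result is that of Wang, Zhang, and Zhang \cite{WaZhZh12}, who proved local well-posedness for a model with bending energy.
That energy adds a fourth order term to \eqref{E:Normal}, which dominates $\bs:\bW$ at high frequencies.
For $\mu=0$ and no forces, \eqref{E:NS} is the $L^2$-geodesic equation on the space of area-preserving embeddings \cite{Mol17}, and stronger Sobolev metrics were treated in \cite{BaMiMu16}.
We know of no earlier well-posedness or nonexistence theorem for \eqref{E:NS} itself.

The instability of viscous sheets under compression is familiar at a formal level (see e.g. \cite{How96}).
Positive tension is also essential for inextensible strings \cite{Pre11}, and tautness is an analogue of the Rayleigh--Taylor sign condition for the free boundary Euler equations \cite{Ebi87,Lin05}.
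General nonlinear Cauchy problems that fail to be hyperbolic were studied in \cite{LeMoXu10,Met05}.
Those results concern first order equations and do not cover \eqref{E:NS}, which also has a parabolic part and a nonlocal constraint.

We borrow three techniques.
The relaxation of the divergence constraint follows the idea of \cite{LiLiPe07}, the proof of continuous dependence is that of Bona and Smith \cite{BonSmi75}, and Lemma \ref{L:Lin} is an elementary variant of Bony's linearization \cite{Bon81}.

\subsection{Organization of the paper}
Section \ref{S:Out} explains the ideas, and Section \ref{S:Pre} collects formulas and basic estimates.
Theorem \ref{T:Well} is proved in Section \ref{S:Well}.
In Section \ref{S:Reg}, we derive a necessary condition for solvability with compressed data.
The remaining results of this section are proved in Section \ref{S:Ill}.
Section \ref{S:Aux} contains the proofs of auxiliary lemmas, and Section \ref{S:Con} concludes the paper.

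\section{Outline of Proof} \label{S:Out}

\subsection{Taut data}
It is usual to split $\bv$ into tangential and normal parts.
This puts $\bW$, and hence $\nabla^2h$, into the expression of $\bE$ and causes an apparent loss of a derivative.
We keep the Cartesian components of $\bv$ and split them only \emph{after} differentiation.
Then, $\bE$ depends only on $(h,\nabla h,\nabla\bv)$.
The normal part of the differentiated velocity and the differentiated slope satisfy a wave system, which is symmetrized by $\bs$.
The tangential part satisfies a parabolic system.
Its dissipation controls $\bE$ in $L^2(0,T;H^s)$, and this is exactly the regularity of $\bs$ needed in \eqref{E:Normal}.

To construct solutions, we drop the constraint and define $\tau$ by \eqref{E:Ten}.
A large bulk viscosity absorbs the resulting error and lets us recover the constraint at the end.

\subsection{Compressed data}
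If $\xi\cdot\bs\xi<0$, then \eqref{E:Normal} is elliptic in space and time at frequencies near the direction $\xi$.
The initial surface is a Dirichlet datum for this equation, so the initial normal velocity cannot be chosen freely.
We alternate an elliptic estimate for $h$, a parabolic estimate for $\bE$, and an elliptic estimate for $\tau$.
Each round gains half a derivative.
In the end, $\bv_0\cdot\bN$ has to be smoother than a typical element of $H^s$.

The nonlinear interaction with other directions stops this iteration near the order $2m$.
If $\bs$ is negative definite, all directions improve together and the iteration can be restarted.
A Baire category argument then reaches smooth data.

\section{Preliminaries} \label{S:Pre}
We sum over repeated indices and write $c$ for a general positive constant.

\subsection{Local coordinates}
We fix a finite atlas of $\Gamma_\ast$ consisting of discs with coordinates $x=(x_1,x_2)$, and write $\nabla=(\partial_1,\partial_2)$.
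Let
\[
  \be_i:=\partial_i(y+h\bN), \quad g_{ij}:=\be_i\cdot\be_j, \quad (g^{ij}):=(g_{ij})^{-1}, \quad \gamma:=\bN\cdot\bn>0.
\]
These quantities and $\bn$ are smooth functions of $(x,h,\nabla h)$.
We define $u^i$ by requiring that $\bv-u^i\be_i$ be parallel to $\bN$.
Since $\be_i=\partial_iy+h\partial_i\bN+(\partial_ih)\bN$, each $u^i$ depends only on $(x,h,\bv)$.
The last equation of \eqref{E:NS} and the material derivative read
\begin{equation} \label{E:Kin}
  \partial_th=\cF^h:=\gamma^{-1}\bv\cdot\bn=\bv\cdot\bN-u^i\partial_ih, \qquad \partial^\bullet=\partial_t+u^i\partial_i.
\end{equation}
As a function of $(x,h,\nabla h,\bv)$, therefore, $\cF^h$ has the derivative $\gamma^{-1}\bn$ with respect to $\bv$ and the derivative $-u^i$ with respect to $\partial_ih$.

Let $\mathbf{B}=B^{ij}\be_i\otimes\be_j$ be a symmetric tangential tensor and $J:=\det(g_{ij})^{1/2}$.
Then, $\dG\mathbf{B}=J^{-1}\partial_i(JB^{ij}\be_j)$, and thus
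\begin{equation} \label{E:Div}
  \dG\mathbf{B}=(\partial_iB^{ij}+C^{ijl}\partial_i\partial_lh)\be_j+\gamma B^{ij}(\partial_i\partial_jh)\bn+\mathbf{r},
\end{equation}
where $C^{ijl}$ and $\mathbf{r}$ are smooth functions of $(x,h,\nabla h,\mathbf{B})$.
We also have
\begin{equation} \label{E:DivP}
  \dG(\tau\bP)=\nabla_\Gamma\tau+\tau H\bn, \quad \dG[\dG(\tau\bP)]=-\cL\tau, \quad \bn\cdot\dG\mathbf{B}=\mathbf{B}:\bW.
\end{equation}
The components of $\bE$ and the divergence of $\bv$ are
\begin{equation} \label{E:Strain}
  E_{ij}=\tfrac12(\partial_i\bv\cdot\be_j+\partial_j\bv\cdot\be_i), \quad \beta:=\dG\bv=g^{ij}E_{ij}.
\end{equation}
The tensor $\mathbb{C}:=(\partial S^{ij}/\partial E_{ln})$ is the Hessian of $\frac2p(1+|\bE|^2)^{p/2}$.
Since $p>1$, it is positive definite on symmetric matrices, uniformly for bounded $(\nabla h,\bE)$.

\subsection{Composite functions}
The next two lemmas are proved in Section \ref{S:Aux}.

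\begin{lemma} \label{L:Comp}
Let $F=F(x,q)$ be smooth, let $q$ and $\tilde q$ range over a bounded subset of $W^{1,\infty}$ on a coordinate disc, and set $z:=q-\tilde q$.
For $j\geq1$ and $|\alpha|\leq j$,
\begin{align}
  \|F(q)-F(\tilde q)\|_{H^j} &\leq c\bigl\{\|z\|_{H^j}+(1+\|\tilde q\|_{H^j})\|z\|_{L^\infty}\bigr\}, \label{E:Comp1} \\
  \|\partial^\alpha[F(q)-F(\tilde q)]-F_q(q)\partial^\alpha z\|_{L^2} &\leq c\bigl\{\|z\|_{H^{j-1}}+(1+\|\tilde q\|_{H^j})\|z\|_{W^{1,\infty}}\bigr\}. \label{E:Comp2}
\end{align}
\end{lemma}

\subsection{Tension} \label{SS:Ten}
In coordinates moving with $\bv$, we have $\partial_t\be_i=\partial_i\bv$ and $\partial_tg_{ij}=2E_{ij}$.
Differentiating $\beta=g^{ij}\partial_i\bv\cdot\be_j$, we get
\begin{equation} \label{E:Comm}
  \partial^\bullet\beta=\dG(\partial^\bullet\bv)+|\nabla_\Gamma\bv|^2-2|\bE|^2.
\end{equation}
By this identity and \eqref{E:DivP}, every solution satisfies \eqref{E:Ten}.
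The operator $\cL$ is invertible, since $H\not\equiv0$ on a closed surface.
We split
\[
  \tau=\tau_0+\mu\tau_1, \quad \tau_1:=\cL^{-1}\dG(\dG\bS), \quad \bs=\tau_0\bP+\mu\bm{\Sigma}, \quad \bm{\Sigma}:=\tau_1\bP+\bS.
\]
The quantities $\tau_0$, $\tau_1$, and $\bm{\Sigma}$ depend on $U$ but not on $\mu$.

Let $\mathcal{B}_R:=\{U\in Y^7 \mid \|U\|_7\leq R,\ |h|\leq\delta\}$.
For two states $U$, $\tilde U$ and any quantity $f$, we write $f_\rd:=f[U]-f[\tilde U]$.
For $k\geq5$, we set
\[
  \cN:=\|U_\rd\|_k+\|\tilde U\|_{k+2}\|U_\rd\|_5, \quad \cD:=\|\bE_\rd\|_{H^k}.
\]

\begin{lemma} \label{L:Ten}
Let $U,\tilde U\in\mathcal{B}_R$ and $k\geq5$.
Whenever the right-hand sides are finite,
\begin{align}
  \|\tau_{0,\rd}\|_{H^{j+1}}+\|\tau_{1,\rd}\|_{H^{j-1}} &\leq c\|U_\rd\|_j \quad (j=3,5), \label{E:Ten1} \\
  \|\tau_{0,\rd}\|_{H^{k+1}}+\|\tau_{1,\rd}\|_{H^{k-1}} &\leq c\bigl(\|U_\rd\|_k+\|\tilde U\|_k\|U_\rd\|_5\bigr), \label{E:Ten2} \\
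  \|\tau_{1,\rd}\|_{H^k} &\leq c(\cN+\cD), \label{E:Ten3}
\end{align}
where $c$ depends on $k$ and $R$ but not on $U$ and $\tilde U$.
\end{lemma}

Taking $\tilde U=0$ in \eqref{E:Ten2}, we get $\|\tau_0\|_{H^{k+1}}+\|\tau_1\|_{H^{k-1}}\leq c(1+\|U\|_k)$.
Also, \eqref{E:Comp1}, \eqref{E:Ten1}, and $H^2\subset L^\infty$ give
\begin{equation} \label{E:SigLip}
  \|\bs_\rd\|_{L^\infty}\leq c\|U_\rd\|_3.
\end{equation}

\section{Well-posedness for taut data} \label{S:Well}

\subsection{Extended system}
For a constant $L\geq0$, we consider the system
\begin{equation} \label{E:Ext}
  \partial_tU=\cF(U)=(\cF^h,\cF^v), \quad \cF^v:=-u^i\partial_i\bv+\dG\bs[U]+\mathbf{f}+b\bn+\mu L\nabla_\Gamma\beta
\end{equation}
without any constraint.
By Lemmas \ref{L:Comp} and \ref{L:Ten}, $\cF$ is Lipschitz from bounded subsets of $Y^k\cap\{|h|\leq\delta\}$ into $Y^{k-2}$ for $k\geq7$.

A solution to \eqref{E:NS} solves \eqref{E:Ext} for every $L$.
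Conversely, a solution to \eqref{E:Ext} satisfies $\partial^\bullet\beta=\mu L\Delta_\Gamma\beta$ by \eqref{E:Ten} and \eqref{E:Comm}.
If $\beta=0$ at $t=0$, then $\beta\equiv0$ by the maximum principle, and we have a solution to \eqref{E:NS}.

\subsection{Energy estimate}
We take cut-off functions $\varphi_a$ subordinate to the atlas with $\sum_a\varphi_a^2=1$, and let $A$ range over the operators $\varphi_a\partial^\alpha$ with $|\alpha|\leq k$.
For a state $U$, we define a symmetric bilinear form on $Y^k$ by
\[
  \langle Z,Z\rangle_{k,U}:=\|\eta\|_{H^k}^2+\sum_A\int_{\mathbb{R}^2}\bigl\{|A\mathbf{z}|^2+\gamma^2\sigma^{ij}(A\partial_i\eta)(A\partial_j\eta)\bigr\}\,dx, \quad Z=(\eta,\mathbf{z}).
\]
Here and below, all coefficients are evaluated at $U$.
If $U\in\mathcal{B}_R$, $\mu\leq R$, and $\bs[U]\geq R^{-1}\bP$, then this form is equivalent to $\|Z\|_k^2$.

\begin{proposition} \label{P:Ener}
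Let $k\geq5$ and $R\geq1$.
For each sufficiently large $L$, there exists $c>0$ such that
\begin{equation} \label{E:Ener}
  \langle\cF(U)-\cF(\tilde U),U_\rd\rangle_{k,U}+c^{-1}\mu\cD^2\leq c\,\cN^2
\end{equation}
for all $\mu\in[0,R]$ and $U,\tilde U\in\mathcal{B}_R\cap Y^{k+2}$.
\end{proposition}

\begin{proof}
We write $O(a)$ for a function whose $L^2$-norm is at most $ca$.
For each $A$, let
\[
  \dot\bv:=A\bv_\rd, \quad \eta_i:=A\partial_ih_\rd, \quad \theta_j:=\dot\bv\cdot\be_j, \quad \Theta_{ij}:=\tfrac12(\partial_i\theta_j+\partial_j\theta_i).
\]

\emph{Step 1: linearization.}
We apply \eqref{E:Comp2} with $j=k$ to functions of the arguments
\[
  q=h,\ \nabla h,\ \nabla^2h,\ \bv,\ \nabla\bv,\ \tau_0,\ \nabla\tau_0,\ \tau_1,\ \bm{\Sigma},\ \nabla\bm{\Sigma},\ \nabla\beta.
\]
By Lemmas \ref{L:Comp} and \ref{L:Ten}, all of them are bounded in $W^{1,\infty}$ and satisfy
\[
  (1+\|\tilde q\|_{H^k})\|q_\rd\|_{W^{1,\infty}}\leq c\,\cN.
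\]
Moreover, $\|q_\rd\|_{H^{k-1}}\leq c\,\cN$, except for $\nabla\bm{\Sigma}$ and $\nabla\beta$.
For these two the bound is $c(\cN+\cD)$, and they appear in $\cF$ only with the factor $\mu$.

From \eqref{E:Strain}, we first get $AE_{ij,\rd}=\Theta_{ij}+O(\cN)$, a corresponding formula for the Cartesian components of $A\bE_\rd$, and
\begin{equation} \label{E:LinS}
  A\beta_\rd=g^{ij}\Theta_{ij}+O(\cN), \quad A\Sigma^{ij}_\rd=g^{ij}A\tau_{1,\rd}+(\mathbb{C}\Theta)^{ij}+O(\cN).
\end{equation}
Setting $G^2:=\sum_A\|\nabla\theta\|_{L^2}^2$ and $B^2:=\sum_A\|g^{ij}\Theta_{ij}\|_{L^2}^2$, we thus have
\begin{equation} \label{E:DG}
  \cD\leq c(G+\cN), \quad B\leq cG.
\end{equation}
Next, we apply \eqref{E:Comp2} with $j=k+1$ to $\cF^h$, whose arguments are $(h,\nabla h,\bv)$.
Then,
\begin{equation} \label{E:Linh}
  A\partial_i\cF^h_\rd=-u^l\partial_l\eta_i+\gamma^{-1}\bn\cdot\partial_i\dot\bv+O(\cN).
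\end{equation}
In $\cF^v$, we use \eqref{E:DivP} for $\tau_0\bP$ and \eqref{E:Div} for $\bm{\Sigma}$.
The term $\nabla_\Gamma\tau_0$ contributes $O(\cN)$ by \eqref{E:Ten2}.
Hence,
\begin{equation} \label{E:Linv}
  A\cF^v_\rd=-u^l\partial_l\dot\bv+\gamma\sigma^{ij}(\partial_i\eta_j)\bn+\mu(\partial_iK^{ij})\be_j+O(\cN+\mu\cD),
\end{equation}
where $K^{ij}:=A\Sigma^{ij}_\rd+Lg^{ij}A\beta_\rd+C^{ijl}\eta_l$.

\emph{Step 2: hyperbolic terms.}
We multiply \eqref{E:Linh} by $\gamma^2\sigma^{ij}\eta_j$ and \eqref{E:Linv} by $\dot\bv$, add them, and integrate.
The second terms on the right-hand sides add up to $\gamma\sigma^{ij}\bn\cdot\partial_i(\eta_j\dot\bv)$.
After integration by parts, this term and the transport terms are bounded by $c\,\cN^2$.
Also, $\|\cF^h_\rd\|_{H^k}\leq c\,\cN$ by \eqref{E:Comp1}.
Therefore,
\begin{equation} \label{E:Mid}
  \langle\cF_\rd,U_\rd\rangle_{k,U}\leq c\,\cN^2+c\mu\,\cN\cD-\mu\sum_A\int_{\mathbb{R}^2}K^{ij}\partial_i\theta_j\,dx.
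\end{equation}

\emph{Step 3: viscous terms.}
Since $\theta$ has compact support, Korn's inequality $\|\nabla\theta\|_{L^2}^2\leq2\|\Theta\|_{L^2}^2$ holds.
By \eqref{E:Ten3}, \eqref{E:LinS}, and \eqref{E:DG},
\[
  \sum_A\int_{\mathbb{R}^2}K^{ij}\partial_i\theta_j\,dx\geq c_0G^2+LB^2-c_1GB-c\,\cN G,
\]
where $c_0,c_1>0$ are independent of $L$.
For $L\geq c_1^2/c_0$, the right-hand side is at least $\frac12c_0G^2-c\,\cN^2$.
We insert this into \eqref{E:Mid} and use \eqref{E:DG} and Young's inequality to get \eqref{E:Ener}.
\end{proof}

\subsection{Proof of Theorem \ref{T:Well}}
Let $\mathcal{K}_R$ be the set of all states satisfying \eqref{E:Data}, with no condition on the divergence.
We fix $L$ such that Proposition \ref{P:Ener} holds on $\mathcal{B}_{3R}$ for $5\leq k\leq s+2$.

\emph{Step 1: existence.}
Let $U_0\in\mathcal{K}_{2R}\cap Y^k$ with $9\leq k\leq s+2$.
For $\kappa\in(0,1)$, consider
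\[
  \partial_tU+\kappa\Lambda^4U=\cF(U), \quad U(0)=U_0.
\]
The norm of $e^{-\kappa t\Lambda^4}\colon Y^{k-2}\to Y^k$ is at most $c(\kappa t)^{-1/2}$.
Thus, the contraction principle gives a local solution that is continuous in $Y^k$ and smooth for $t>0$.
It extends as long as $\|U\|_k$ is bounded and $|h|$ stays away from $\delta$.

Suppose that, on some interval starting at $t=0$ and contained in $[0,1]$,
\begin{equation} \label{E:Boot}
  \|U\|_7\leq3R, \quad |h|\leq\delta-(3R)^{-1}, \quad \bs[U]\geq(3R)^{-1}\bP.
\end{equation}
Then, $\|\partial_tU\|_3\leq c$, and so $|\partial_t(\gamma^2\sigma^{ij})|\leq c$ by \eqref{E:SigLip}.
The weights $\gamma^2\sigma^{ij}$ are positive definite and bounded in $C^2$.
Integrating by parts twice and interpolating, we get G{\aa}rding's inequality
\[
  \langle\Lambda^4U,U\rangle_{k,U}\geq c^{-1}\|U\|_{k+2}^2-c\|U\|_{k+2}\|U\|_{k+1}\geq-c\|U\|_k^2.
\]
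We apply \eqref{E:Ener} with $\tilde U=0$ and note that $\cF(0)$ is smooth.
It follows that
\[
  \frac{d}{dt}\langle U,U\rangle_{k,U}+c^{-1}\mu\|\bE\|_{H^k}^2\leq c\bigl(1+\langle U,U\rangle_{k,U}\bigr)
\]
with $c$ independent of $\kappa$ and $\mu$.
By Gronwall's inequality,
\begin{equation} \label{E:Apri}
  \|U(t)\|_k^2+\mu\int_0^t\|\bE\|_{H^k}^2\,dt'\leq c(1+\|U_0\|_k^2).
\end{equation}
The same estimate holds with $k$ replaced by $9$.
Interpolating it with $\|U(t)-U_0\|_3\leq ct$, we get $\|U(t)-U_0\|_7\leq ct^{1/3}$.
Hence, \eqref{E:Boot} persists on an interval $[0,T]$ independent of $\kappa$, $\mu$, and $U_0$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];Y^{k-1})$ as $\kappa\to0$.
The limit solves \eqref{E:Ext} and satisfies \eqref{E:Boot} and \eqref{E:Apri}.

\emph{Step 2: stability and uniqueness.}
For two solutions from Step 1, we use \eqref{E:Ener} with $k=5$.
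In this case $\cN\leq c\|U_\rd\|_5$.
Replacing $\tilde\mu$ by $\mu$ changes $\cF(\tilde U)$ by at most $c|\mu-\tilde\mu|$ in $Y^5$.
Thus, Gronwall's inequality for $\langle U_\rd,U_\rd\rangle_{5,U}$ gives \eqref{E:Lip}.

This argument does not require $\tilde U$ to be taut.
If $U$ and $\tilde U$ both solve \eqref{E:NS}, we may also enlarge $R$ and $L$.
Hence, uniqueness holds among all solutions of class $Y^9$.

\emph{Step 3: continuity in $Y^s$.}
Let $U_0\in\mathcal{K}_R\cap Y^s$, and let $U_0^\varepsilon$ be its spectral projection onto $\{\Lambda\leq1/\varepsilon\}$.
For small $\varepsilon$, we have $U_0^\varepsilon\in\mathcal{K}_{2R}$.
By \eqref{E:Apri} and \eqref{E:Lip}, the corresponding solutions to \eqref{E:Ext} satisfy
\[
  \|U^\varepsilon\|_{s+2}\leq c\varepsilon^{-2}, \quad \|U^{\varepsilon'}-U^\varepsilon\|_5\leq c\varepsilon^{s-5} \quad (0<\varepsilon'<\varepsilon),
\]
where $c$ now depends on $\|U_0\|_s$.
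We use \eqref{E:Ener} with $k=s$, $U=U^{\varepsilon'}$, and $\tilde U=U^\varepsilon$ to get
\[
  \sup_{[0,T]}\|U^{\varepsilon'}-U^\varepsilon\|_s\leq c\bigl(\|U_0^{\varepsilon'}-U_0^\varepsilon\|_s+\varepsilon^{s-7}\bigr).
\]
Hence, $U^\varepsilon\to U$ in $C([0,T];Y^s)$, uniformly for $(U_0,\mu)$ in a compact set.
For fixed $\varepsilon$, interpolation between $Y^5$ and $Y^{s+2}$ shows that $U^\varepsilon$ depends continuously on $(U_0,\mu)$.
Therefore, so does $U$.

\emph{Step 4: conclusion.}
If $\dG\bv_0=0$, then $U$ solves \eqref{E:NS}.
It stays in some $\mathcal{K}_{R'}$ on $[0,T]$.
For any $s'>s$, the existence time for data in $\mathcal{K}_{R'}\cap Y^{s'}$ does not depend on their $Y^{s'}$-norm.
By uniqueness and finitely many steps, $U\in C([0,T];Y^{s'})$ whenever $U_0\in Y^{s'}$.
Smooth data thus give smooth solutions. \qed

\section{Regularity forced by compression} \label{S:Reg}

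\subsection{Microlocal notation}
We work in a chart near a point $y_0\in\Gamma_\ast$, which we move to $x=0$, and fix $\xi\in\mathbb{R}^2\setminus\{0\}$.
We write $f\in L^qH^r$ if $f\in L^q(0,\rho;H^r(B_\rho(0)))$ for some $\rho>0$.

A \emph{probe of size} $\rho<|\xi|/4$ is a family of operators
\[
  A=A_\lambda=\varphi(x)\psi(D/\lambda), \quad \lambda\geq1, \quad \varphi\in C_c^\infty(B_\rho(0)), \quad \psi\in C_c^\infty(B_\rho(\xi)),
\]
where $\psi(D/\lambda)$ is a Fourier multiplier in $x$.
Before applying $A$ to a function, we multiply it by a cut-off function equal to one near $\mathrm{supp}\,\varphi$.
The choice of this function affects the result only by terms that decay faster than any power of $\lambda$.

In this section, $\|\cdot\|$ is the norm of $L^2(\mathbb{R}^2\times(0,\rho))$, and $O(\lambda^{-r})$ refers to this norm unless another one is displayed.
For $f\in L^2H^0$, we write $f\in\cM^r$ if there exists $\rho>0$ such that $Af=O(\lambda^{-r})$ for every probe of size $\rho$.
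We will decrease $\rho$ finitely many times without mention.
In energy estimates, we multiply by complex conjugates and take real parts.
The next two lemmas are proved in Section \ref{S:Aux}.

\begin{lemma} \label{L:Probe}
Let $f\in L^2H^0$, and let $A$ be a probe of size $\rho$.
\begin{itemize}
  \item[(i)] $L^2H^r\subset\cM^r$.
  If $f\in L^2H^1$, then $f\in\cM^{r+1}$ if and only if $\nabla f\in\cM^r$.
  If $f\in\cM^r$ and $\rho$ is small, then $\partial_iAf=A\partial_if+O(\lambda^{-r})$.
  \item[(ii)] At each time, for every $N$,
  \[
    \|(\nabla-\ri\lambda\xi)Af\|_{L^2}\leq2\rho\lambda\|Af\|_{L^2}+c_N\lambda^{-N}\|f\|_{L^2}.
  \]
  \item[(iii)] Let $q\in\{2,\infty\}$ and $f\in L^qH^0$.
  Suppose that, for every $\xi\neq0$, there exists $\rho>0$ such that $\|Af\|_{L^q(0,\rho;L^2)}=O(\lambda^{-r})$ for all probes of size $\rho$.
  Then, $f\in L^qH^{r'}$ for all $r'<r$.
\end{itemize}
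\end{lemma}

\begin{lemma} \label{L:Lin}
Let $F$ be smooth and $q\in L^\infty H^k\cap\cM^r$ with $k\geq3$ and $r<2k-2$.
Then,
\[
  AF(x,q)=F_q(x,q)Aq+O(\lambda^{-r-1})
\]
for all probes of small size.
In particular, $F(x,q)\in\cM^r$.
\end{lemma}

The goal of this section is the following necessary condition for solvability.

\begin{proposition} \label{P:Nec}
Let $\mu\geq0$ and $9\leq m\leq s$.
Suppose that $\bv_0\in\cV^s$ admits a solution of class $Y^m$, and that $\sigma^{ij}\xi_i\xi_j<0$ at $(y_0,0)$.
Assume that $s\leq2m-7$ or that $\bs$ is negative definite at $(y_0,0)$.
Then, for all probes of small size,
\begin{equation} \label{E:Nec}
  \|\bN\cdot A_\lambda\bv_0\|_{L^2(\mathbb{R}^2)}=O(\lambda^{-s-1/2}).
\end{equation}
\end{proposition}

Besides the fact that the solution is of class $Y^9$, we use only the local regularity
\begin{equation} \label{E:Loc}
  h,\ \nabla h,\ \bv\in L^\infty H^m, \quad \tau\in L^\infty H^{m-1}.
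\end{equation}
We always take $m-1\leq r\leq2m-7$.
With this restriction, the hypothesis of Lemma \ref{L:Lin} holds for the classes
\[
  L^\infty H^{m-1}\cap\cM^r, \quad L^\infty H^{m-2}\cap\cM^{r-1}, \quad L^\infty H^{m-3}\cap\cM^{r-3/2},
\]
and for those with a smaller order of $\cM$.
No others occur below.
We write
\[
  \dot f:=Af, \quad V:=\bn\cdot\dot\bv, \quad \theta_j:=\be_j\cdot\dot\bv, \quad \Theta_{ij}:=\tfrac12(\partial_i\theta_j+\partial_j\theta_i).
\]

\subsection{Normal component}

\begin{lemma} \label{L:Nor}
If $\nabla h,\bv,\bs\in\cM^r$, then $h\in\cM^{r+2}$, and for all probes of small size,
\begin{equation} \label{E:NorGain}
  V=O(\lambda^{-r-1}), \quad \|\bN\cdot A\bv_0\|_{L^2(\mathbb{R}^2)}=O(\lambda^{-r-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
We have $h\in\cM^{r+1}$.
Applying Lemma \ref{L:Lin} to \eqref{E:Kin}, we get
\begin{equation} \label{E:Mh}
  \partial^\bullet\dot h=\gamma^{-1}V+O(\lambda^{-r-1}).
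\end{equation}
By \eqref{E:Div}, $\partial_t\bv$ is a smooth function of $x$, of $h,\nabla h,\bv,\sigma^{ij}\in\cM^r$, and of $\nabla^2h,\nabla\bv,\nabla\sigma^{ij}\in\cM^{r-1}$.
Thus, Lemma \ref{L:Lin} also gives
\begin{equation} \label{E:Mv}
  \partial^\bullet\dot\bv=\gamma\sigma^{ij}(\partial_i\partial_j\dot h)\bn+(\partial_i\dot\sigma^{ij}+C^{ijl}\partial_i\partial_l\dot h)\be_j+O(\lambda^{-r}).
\end{equation}
Since $\partial^\bullet\bn$ is bounded, the normal component is
\begin{equation} \label{E:MV}
  \partial^\bullet V=\gamma\sigma^{ij}\partial_i\partial_j\dot h+O(\lambda^{-r}).
\end{equation}

Let $\chi=\chi(t)$ be smooth with $\chi=1$ on $[0,\rho/2]$ and $\chi(\rho)=0$.
We multiply \eqref{E:MV} by $\chi^2\dot h$, integrate by parts in space and time, and use \eqref{E:Mh}.
There is no boundary term, because $h=0$ at $t=0$.
Since $V$ and $\nabla\dot h$ are $O(\lambda^{-r})$, we obtain
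\[
  \int_0^\rho\!\!\int_{\mathbb{R}^2}\chi^2\Bigl(\gamma^{-1}|V|^2-\gamma\sigma^{ij}\partial_i\dot h\,\overline{\partial_j\dot h}\Bigr)\,dx\,dt\leq c\lambda^{-r}\|\chi\dot h\|+c\lambda^{-r-1}\|\chi V\|.
\]
The stress is continuous by \eqref{E:SigLip}, so $-\gamma\sigma^{ij}\xi_i\xi_j\geq c^{-1}$ near $(y_0,0)$.
By Lemma \ref{L:Probe} (ii), if $\rho$ is small, the left-hand side is at least
\[
  c^{-1}\bigl(\|\chi V\|^2+\lambda^2\|\chi\dot h\|^2\bigr)-c_N\lambda^{-N}.
\]
Hence, $V$ and $\lambda\dot h$ are $O(\lambda^{-r-1})$ on $(0,\rho/2)$.
In particular, $h\in\cM^{r+2}$.

Now \eqref{E:MV} gives $\partial^\bullet V=O(\lambda^{-r})$.
Since $\bn=\bN$ at $t=0$, the second estimate of \eqref{E:NorGain} follows from
\[
  \|V(0)\|_{L^2(\mathbb{R}^2)}^2\leq c\|V\|\bigl(\|V\|+\|\partial^\bullet V\|\bigr).
\]
This inequality is obtained by integrating $\partial^\bullet(\chi|V|^2)$.
\end{proof}

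\subsection{Strain and tension}
We consider the statement
\begin{equation} \tag{$H_r$}
  \nabla h,\ \bv,\ \bE,\ \tau\in\cM^r.
\end{equation}
It is true for $r=m-1$ by \eqref{E:Loc}, and it implies $\bs\in\cM^r$ by Lemma \ref{L:Lin}.

\begin{lemma} \label{L:Tan}
Suppose that $(H_r)$ holds.
Then, $\nabla h,\bv\in\cM^{r+1}$.
Moreover:
\begin{itemize}
  \item[(i)] If $\mu>0$ and $r+1/2\leq s$, then $(H_{r+1/2})$ holds.
  \item[(ii)] If $\mu=0$, then $\tau\in\cM^{r+1}$.
  If in addition $r+1/2\leq s-1$ and $(H_r)$ holds for every $\xi\neq0$, then so does $(H_{r+1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: velocity.}
Lemma \ref{L:Nor} gives $\nabla h\in\cM^{r+1}$.
By \eqref{E:Strain} and Lemma \ref{L:Lin}, $\dot E_{ij}=\Theta_{ij}+O(\lambda^{-r})$.
Hence, $\nabla\theta=O(\lambda^{-r})$ by Korn's inequality.
Since $\lambda^{-1}A\partial_i$ is again a probe, \eqref{E:NorGain} also gives $\bn\cdot\partial_i\dot\bv=O(\lambda^{-r})$.
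Thus, $\nabla\bv\in\cM^r$ and $\bv\in\cM^{r+1}$.

With this information, Lemma \ref{L:Lin} and $\beta=0$ yield
\begin{equation} \label{E:MS}
  \begin{gathered}
    \dot E_{ij}=\Theta_{ij}+O(\lambda^{-r-1}), \quad g^{ij}\Theta_{ij}=O(\lambda^{-r-1}), \\
    \dot\sigma^{ij}=g^{ij}\dot\tau+\mu(\mathbb{C}\Theta)^{ij}+O(\lambda^{-r-1}).
  \end{gathered}
\end{equation}

\emph{Step 2: strain for $\mu>0$.}
Since $h\in\cM^{r+2}$, the equation \eqref{E:Mv} becomes
\[
  \partial^\bullet\dot\bv=(\partial_i\dot\sigma^{ij})\be_j+O(\lambda^{-r}).
\]
We multiply it by $\bP\dot\bv=O(\lambda^{-r-1})$ and integrate to get
\[
  \mathrm{Re}\int_0^\rho\!\!\int_{\mathbb{R}^2}\dot\sigma^{ij}\overline{\Theta_{ij}}\,dx\,dt\leq\tfrac12\|A\bv_0\|_{L^2}^2+c\lambda^{-2r-1}\leq c(\lambda^{-2s}+\lambda^{-2r-1}).
\]
Here, $\dot\tau$ and $\Theta$ are $O(\lambda^{-r})$.
By \eqref{E:MS}, the left-hand side is at least $c^{-1}\mu\|\Theta\|^2-c\lambda^{-2r-1}$.
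If $r+1/2\leq s$, we conclude that $\bE\in\cM^{r+1/2}$.

\emph{Step 3: strain for $\mu=0$.}
Now $\bs=\tau\bP$ is negative definite at $(y_0,0)$, so Step 1 applies for every $\xi$ for which $(H_r)$ holds.
Under the assumptions of (ii), Lemma \ref{L:Probe} (iii) gives $\nabla h,\bv\in L^2H^{r+1/2}$.
These functions are bounded, so $u^i$ and $\bn$ also belong to $L^2H^{r+1/2}$.

In positively oriented coordinates, the vorticity $\omega:=J^{-1}(\partial_1\bv\cdot\be_2-\partial_2\bv\cdot\be_1)$ satisfies
\[
  \partial^\bullet\omega=\bn\cdot\mathrm{curl}\,\mathbf{f}.
\]
Indeed, in coordinates moving with $\bv$, the factor $J$ is constant in time and
\[
  \partial_t(\bv\cdot\be_j)=\partial_j(\tau+|\bv|^2/2)+\mathbf{f}\cdot\be_j.
\]
A linear transport equation in $\mathbb{R}^2$ whose velocity and source are in $L^1(0,\rho;H^a)$, $a>2$, preserves $H^a$ (see \cite[Section 3.2]{BaChDa11}).
We cut off the coefficients and the initial value $\omega(0)\in H^{s-1}$, and use the finite speed of propagation.
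This gives $\omega\in L^\infty H^{r+1/2}$.

By Lemma \ref{L:Lin}, $\partial_1\theta_2-\partial_2\theta_1=J\dot\omega+O(\lambda^{-r-1})=O(\lambda^{-r-1/2})$.
Since $\theta$ has small support, freezing $g^{ij}$ gives
\[
  \|\nabla\theta\|\leq c\bigl(\|\partial_1\theta_2-\partial_2\theta_1\|+\|g^{ij}\partial_i\theta_j\|\bigr).
\]
By \eqref{E:MS}, we again have $\bE\in\cM^{r+1/2}$.

\emph{Step 4: tension.}
The equation \eqref{E:Ten} expresses $g^{ij}\partial_i\partial_j\tau$ as a smooth function of $x$ and of the derivatives of $h$, $\bv$, $\tau$, and $\bE$ up to the orders $3$, $1$, $1$, and $2$, respectively.
If $\bE\in\cM^{r+1/2}$, all of them belong to $\cM^{r'-2}$ with $r'=r+1/2$.
If $\mu=0$, the derivatives of $\bE$ do not occur, and the other arguments belong to $L^\infty H^{m-2}\cap\cM^{r-1}$.
In that case we take $r'=r+1$, without using Step 3.

We apply Lemma \ref{L:Lin} to both sides of the equation and use $\nabla^2\tau\in\cM^{r-2}$ to get
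\[
  g^{ij}\partial_i\partial_j\dot\tau=O(\lambda^{2-r'}).
\]
We multiply this by $\dot\tau$, integrate by parts, and use Lemma \ref{L:Probe} (ii).
Then, $\lambda^2\|\dot\tau\|^2\leq c\lambda^{2-r'}\|\dot\tau\|+c_N\lambda^{-N}$, that is, $\tau\in\cM^{r'}$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Nec}}
First, let $s\leq2m-7$.
If $\mu>0$, we start from $(H_{m-1})$ and use Lemma \ref{L:Tan} repeatedly to reach $(H_s)$.
If $\mu=0$, we reach $(H_{s-1})$ for all $\xi$, and one more application gives $\nabla h,\bv,\tau\in\cM^s$.
In both cases, Lemma \ref{L:Nor} with $r=s$ yields \eqref{E:Nec}.

Next, let $s>2m-7$, and let $\bs$ be negative definite at $(y_0,0)$.
The same iteration gives $(H_r)$ with $r=2m-7$ for every $\xi\neq0$.
Let $f$ be $\nabla h$ or $\bv$.
Then, $f\in\cM^{r+1}$ by Lemma \ref{L:Tan}, and $\partial_tf\in\cM^{r-1}$ by the equations and Lemma \ref{L:Lin}.
Thus,
\[
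  \sup_{t\in[0,\rho]}\|Af(t)\|_{L^2}^2\leq c\|Af\|\bigl(\|Af\|+\|A\partial_tf\|\bigr)\leq c\lambda^{-2r}.
\]
By Lemma \ref{L:Probe} (iii), $\nabla h,\bv\in L^\infty H^{2m-8}$.
Interior elliptic regularity for \eqref{E:Ten} then gives $\tau\in L^\infty H^{2m-9}$.

Hence, \eqref{E:Loc} holds with $m$ replaced by $2m-8$.
We have $m<2m-8\leq s$, since $m\geq9$.
After finitely many repetitions, we arrive at the first case. \qed

\section{Nonexistence of solutions} \label{S:Ill}
In this section, all differential operators are those of the smooth surface $\Gamma_\ast$.
By \eqref{E:DivP},
\[
  \Pi\bv:=\bv+\dG[(\cL^{-1}\dG\bv)\bP]
\]
is a bounded projection of $H^s(\Gamma_\ast)^3$ onto $\cV^s$.
In particular, $\cV^\infty$ is dense in $\cV^s$.
For a scalar function $a$, we have
\begin{equation} \label{E:Pi}
  \Pi(a\bN)=a\bN+\nabla_\Gamma\phi+\phi H\bN, \quad \phi=-\cL^{-1}(Ha).
\end{equation}

\subsection{Proof of Theorem \ref{T:Ill}}
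We fix a countable family of probes with $\varphi,\psi\not\equiv0$ that contains probes of arbitrarily small size for every $(y_0,\xi)$.
For a member $A$ of this family and $j\in\mathbb{N}$, let
\[
  \mathcal{Z}^s_{A,j}:=\{\bv\in\cV^s \mid \|\bN\cdot A_\lambda\bv\|_{L^2}\leq j\lambda^{-s-1/2}\text{ for all }\lambda\geq1\}.
\]
This set is closed, convex, and symmetric.
If it had an interior point, it would contain a ball centered at zero.
Then,
\begin{equation} \label{E:False}
  \|\bN\cdot A_\lambda\bv\|_{L^2}\leq c\lambda^{-s-1/2}\|\bv\|_{H^s}
\end{equation}
would hold on $\cV^s$, and hence on its complexification.

We take $\zeta$ with $\psi(\zeta)\neq0$ and set $a_\lambda:=\varphi e^{\ri\lambda\zeta\cdot x}$ and $\bv_\lambda:=\Pi(a_\lambda\bN)$.
By \eqref{E:Pi},
\[
  \|\bv_\lambda\|_{H^s}\leq c\lambda^s, \quad \|\bv_\lambda-a_\lambda\bN\|_{L^2}\leq c\|a_\lambda\|_{H^{-1}}\leq c\lambda^{-1}.
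\]
It follows that $\|\bN\cdot A_\lambda\bv_\lambda\|_{L^2}\to|\psi(\zeta)|\,\|\varphi^2\|_{L^2}>0$, which contradicts \eqref{E:False}.
Therefore, $\mathcal{Z}^s:=\bigcup_{A,j}\mathcal{Z}^s_{A,j}$ is meagre in $\cV^s$.
By Proposition \ref{P:Nec}, it contains the set described in (i).
This proves (i).

For (ii), let $\mathcal{O}^s$ be the open set of strongly compressed data in $\cV^s$, $9\leq s\leq\infty$.
Let $\mathcal{S}_j$ be the set of all $\bv_0\in\cV^9$ that admit a solution on $[0,1/j]$ with $\|U(t)\|_9\leq j$.
Such solutions satisfy \eqref{E:Ext}, so they are uniformly Lipschitz in time with values in $Y^7$.
By the Arzel\`a--Ascoli theorem, $\mathcal{S}_j$ is closed in $\cV^9$.
It thus suffices to show that $\mathcal{S}_j\cap\mathcal{O}^\infty$ has no interior point in $\cV^\infty$.

Suppose that it has one.
Then, there exist a finite $s\geq9$ and an open ball $\mathcal{U}\subset\mathcal{O}^s$ of $\cV^s$ such that $\mathcal{U}\cap\cV^\infty\subset\mathcal{S}_j$.
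Since $\cV^\infty$ is dense and $\mathcal{S}_j$ is closed, we get $\mathcal{U}\subset\mathcal{S}_j$.
The negative definite case of Proposition \ref{P:Nec} with $m=9$ now gives $\mathcal{U}\subset\mathcal{Z}^s$.
This contradicts Baire's theorem. \qed

\subsection{Borderline data}

\begin{lemma} \label{L:Bord}
Let $\mu>0$ and $s\geq9$.
Every $\bv_\ast\in\cV^s$ that is not taut is a limit of compressed data in $\cV^s$.
\end{lemma}

\begin{proof}
We may assume that $\bv_\ast$ is not compressed.
Then, $\xi\cdot\bs(y_0)\xi=0$ for some $y_0$ and some unit tangent vector $\xi$.
It suffices to find $\mathbf{z}\in\cV^\infty$ such that the derivative $\bs'$ of $\bs$ at $\bv_\ast$ in the direction $\mathbf{z}$ satisfies $\xi\cdot\bs'(y_0)\xi\neq0$.

We take coordinates centered at $y_0$ with $g_{ij}(0)=\delta_{ij}$, and a unit vector $\zeta$.
For $a\in C_c^3$ supported in the chart, we have
\begin{equation} \label{E:WKB}
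  \cL^{-1}(\lambda^2ae^{\ri\lambda\zeta\cdot x})=b_0e^{\ri\lambda\zeta\cdot x}+o(1) \quad\text{uniformly}, \quad b_0:=\frac{a}{g^{ij}\zeta_i\zeta_j}.
\end{equation}
Indeed, we can choose $b_1\in C_c^2$ such that the term of order $\lambda$ in $\cL[(b_0+\lambda^{-1}b_1)e^{\ri\lambda\zeta\cdot x}]$ vanishes.
The remaining error tends to zero weakly in $L^2$, and $\cL^{-1}\colon L^2\to C(\Gamma_\ast)$ is compact.

Let $\varphi$ be a cut-off function equal to one near $y_0$, and set
\[
  \mathbf{z}:=-\lambda^{-2}\bN\times\nabla_\Gamma\{\varphi\cos(\lambda\zeta\cdot x)\}\in\cV^\infty.
\]
As $\lambda\to\infty$, the strain of $\mathbf{z}$ at $y_0$ tends to $\bE_\zeta:=\frac12(\zeta\otimes\zeta^\perp+\zeta^\perp\otimes\zeta)$, where $\zeta^\perp:=\bN(y_0)\times\zeta$.
By \eqref{E:Ten}, $\cL\tau'$ is the real part of a finite sum $\sum_{j\leq2}\lambda^ja_je^{\ri\lambda\zeta\cdot x}$ with $a_j\in C_c^3$ and $a_2(0)=-\mu\zeta\cdot(\mathbb{C}\bE_\zeta)\zeta$.
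Hence, \eqref{E:WKB} gives
\[
  \bs'(y_0)\to\mu\mathbf{M}, \quad \mathbf{M}:=\mathbb{C}\bE_\zeta-\{\zeta\cdot(\mathbb{C}\bE_\zeta)\zeta\}\bP.
\]
We have $\zeta\cdot\mathbf{M}\zeta=0$, $\zeta\cdot\mathbf{M}\zeta^\perp=\mathbb{C}\bE_\zeta:\bE_\zeta\geq c^{-1}$, and $|\mathbf{M}|\leq c$, uniformly in $\zeta$.
Thus, $\xi\cdot\mathbf{M}\xi\neq0$ if the angle between $\zeta$ and $\xi$ is small and nonzero.
We take such a $\zeta$ and a large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Tautness is an open condition by \eqref{E:SigLip}, so (b) implies (a) by Theorem \ref{T:Well}.
If (b) fails, then every neighborhood of $\bv_\ast$ contains a nonempty open set of compressed data by Lemma \ref{L:Bord}.
By Theorem \ref{T:Ill} (i) with $m=s$ and Baire's theorem, (a) also fails.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{C:Rest}]
For $\mathbf{z}\in\cV^\infty$ with strain $\bE$, the stress of $\varepsilon\mathbf{z}$ is
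\[
  \varepsilon\mu\bm{\Sigma}_0+O(\varepsilon^2), \quad \bm{\Sigma}_0:=2\bE+2\{\cL^{-1}\dG(\dG\bE)\}\bP.
\]
Let $\mathbf{z}=\Pi(a\bN)$.
By \eqref{E:Pi}, the mappings $a\mapsto\bE$ and $a\mapsto\bm{\Sigma}_0$ are pseudodifferential operators of order zero.
At a unit covector $\zeta$, their principal symbols are
\[
  \bE^\zeta:=H\zeta\otimes\zeta-\bW \quad\text{and}\quad 2\bE^\zeta-2(\zeta\cdot\bE^\zeta\zeta)\bP.
\]
Every closed surface has a point $y_0$ at which $\bW$ is definite.
We choose coordinates centered at $y_0$ such that $\be_1,\be_2$ are orthonormal principal directions there, with principal curvatures $\kappa_1,\kappa_2$.
At $y_0$, the second symbol equals $-4\kappa_2\be_2\otimes\be_2$ for $\zeta=\be_1$ and $-4\kappa_1\be_1\otimes\be_1$ for $\zeta=\be_2$.

Let $a=\varphi(\cos\lambda x_1+\cos\lambda x_2)$ with a cut-off function $\varphi$ equal to one near $y_0$.
Then, $\bm{\Sigma}_0(y_0)\to-4\bW(y_0)$ as $\lambda\to\infty$.
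We fix a large $\lambda$.
For all small $\varepsilon$ of a suitable sign, $\varepsilon\mathbf{z}$ is strongly compressed.
The claim follows from Theorem \ref{T:Ill} (ii) and Baire's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Ex}]
If $f>0$, then $\cL^{-1}f>0$, as we see by evaluating the equation at a minimum point.
In (i), the stress is $b\,\cL^{-1}(-H)\bP$ plus a tensor independent of $b$.
In (ii), a rigid rotation does not change $\bE$.
Thus, the stress is $\ell^2(\cL^{-1}f)\bP+O(\ell)$ with $f=|\nabla_\Gamma(\mathbf{a}\times y)|^2\geq|\mathbf{a}|^2$.
These facts prove (i) and (ii).

For (iii), we write \eqref{E:Ten} as $-\dG(\dG\bs)=|\nabla_\Gamma\bv_0|^2-2|\bE|^2$ and integrate it.
By the surface divergence theorem and \eqref{E:DivP},
\[
  \int_{\Gamma_\ast}H\,\bs:\bW\,d\mathcal{H}^2\leq\|\nabla_\Gamma\bv_0\|_{L^2}^2.
\]
Suppose that $\bs\geq0$ everywhere.
Since $\bS$ is traceless, we have $\mathrm{tr}\,\bs=2\tau\geq\mu|\bS|$.
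Also, $H\bW=\bW^2+K\bP\geq K\bP$.
Hence, the left-hand side is at least $\mu(\min K)\|\bS\|_{L^1}$, which contradicts the assumption.
\end{proof}

\section{Proofs of auxiliary results} \label{S:Aux}

\subsection{Composite functions and tension}
We use the Moser inequalities (see \cite[Chapter 13, Section 3]{Tay11}): for $|\alpha|\leq j$ and bounded $q$,
\begin{align*}
  \|fg\|_{H^j} &\leq c\bigl(\|f\|_{L^\infty}\|g\|_{H^j}+\|f\|_{H^j}\|g\|_{L^\infty}\bigr), \\
  \|\partial^\alpha(fg)-f\partial^\alpha g\|_{L^2} &\leq c\bigl(\|\nabla f\|_{L^\infty}\|g\|_{H^{j-1}}+\|f\|_{H^j}\|g\|_{L^\infty}\bigr), \\
  \|F(x,q)\|_{H^j} &\leq c(1+\|q\|_{H^j}).
\end{align*}

\begin{proof}[Proof of Lemma \ref{L:Comp}]
We write $F(q)-F(\tilde q)=G(x,q,\tilde q)z$ with a smooth $G$.
The first and third inequalities above, together with $\|q\|_{H^j}\leq\|z\|_{H^j}+\|\tilde q\|_{H^j}$, give \eqref{E:Comp1}.

The case $\alpha=0$ of \eqref{E:Comp2} is clear.
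If $\partial^\alpha=\partial^{\alpha'}\partial_i$, we apply $\partial^{\alpha'}$ to
\[
  \partial_i[F(q)-F(\tilde q)]=F_q(q)\partial_iz+G_i(x,q,\tilde q,\nabla\tilde q)z,
\]
where $G_i$ is smooth.
We use the commutator inequality for the first term and the product inequality for the second, both with $j-1$ in place of $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Ten}]
The heights of states in $\mathcal{B}_R$ form a compact subset of $C^2(\Gamma_\ast)$.
Thus, the first eigenvalue of $\cL$ has a positive lower bound on $\mathcal{B}_R$.
The coefficients of $\cL$ are smooth functions of $(x,h,\nabla h,\nabla^2h)$ and are bounded in $H^6$.
By elliptic regularity, $\cL^{-1}\colon H^i\to H^{i+2}$ is uniformly bounded for $0\leq i\leq6$.
Differentiating the equation and using the Moser inequalities and interpolation, we also have
\begin{equation} \label{E:Ell}
  \|\phi\|_{H^{i+2}}\leq c\bigl\{\|\cL\phi\|_{H^i}+(1+\|h\|_{H^{i+2}})\|\phi\|_{H^4}\bigr\}, \quad i\geq2.
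\end{equation}
For $n=0,1$, let $f_n:=\cL\tau_n$.
Then,
\begin{equation} \label{E:EllD}
  \cL[U]\tau_{n,\rd}=f_{n,\rd}-(\cL[U]-\cL[\tilde U])\tau_n[\tilde U].
\end{equation}
Here, $f_0$ is a smooth function of $(x,h,\nabla h,\nabla^2h,\nabla\bv)$ and $f_1=\dG(\dG\bS)$.

Let $j=3,5$.
By \eqref{E:Comp1}, the differences of $f_0$, of $\bS$, and of the coefficients of $\cL$ are at most $c\|U_\rd\|_j$ in $H^{j-1}$.
The differences of the coefficients of $\dG$ satisfy the same bound in $H^j$.
Since $\tau_0[\tilde U]$ and $\tau_1[\tilde U]$ are bounded in $H^8$ and $H^6$, we get \eqref{E:Ten1} from \eqref{E:EllD}.

Next, \eqref{E:Ell} gives $\|\tau_0[\tilde U]\|_{H^{k+1}}+\|\tau_1[\tilde U]\|_{H^{k-1}}\leq c(1+\|\tilde U\|_k)$ for every $k\geq5$.
We apply \eqref{E:Ell} to \eqref{E:EllD} with $i=k-1$ for $n=0$ and with $i=k-3$ for $n=1$.
The right-hand side is estimated by \eqref{E:Comp1}, the product inequality, and \eqref{E:Ten1} with $j=5$.
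This yields \eqref{E:Ten2}.

Finally, we regard $f_1$ as a function of the derivatives of $h$ up to order three and of $\bE$ up to order two.
Then, $\|f_{1,\rd}\|_{H^{k-2}}\leq c(\cN+\cD)$ by \eqref{E:Comp1}, and the same argument with $i=k-2$ gives \eqref{E:Ten3}.
\end{proof}

\subsection{Probes}

\begin{proof}[Proof of Lemma \ref{L:Probe}]
The inclusion in (i) follows from Plancherel's theorem.
The other statements of (i) hold because $(\partial_i\varphi)\psi(D/\lambda)$ is a probe, and $\zeta_i\psi(\zeta)$ and $\zeta_i|\zeta|^{-2}\psi(\zeta)$ are admissible symbols.

The Fourier transform of $\varphi$ decays rapidly.
Hence, the part of $Af$ with frequencies outside $B_{2\rho\lambda}(\lambda\xi)$ is at most $c_N\lambda^{-N}\|f\|_{L^2}$ in any fixed Sobolev norm.
This proves (ii).

For (iii), we cover the annulus $\{1/2\leq|\xi|\leq2\}$ by finitely many of the balls $B_\rho(\xi)$.
Let $\Delta_j$ be the Littlewood--Paley projections.
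For a cut-off function $\varphi$ with small support, the assumption and the preceding observation show that the norm of $\varphi\Delta_jf$ in $L^q(0,\rho;H^{r'})$ is at most $c2^{j(r'-r)}$.
We sum over $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Lin}]
After a cut-off, we may assume that $q\in L^\infty(0,\rho;H^k(\mathbb{R}^2))$ and that $F$ has compact support.
We choose $\vartheta\in(1/2,1)$ with $\vartheta(2k-1)\geq r+1$.
Let $q=q'+q''$, where $q'$ is a smooth truncation of $q$ to frequencies below $\lambda^\vartheta$.
Uniformly in time,
\[
  \|q''\|_{L^2}\leq c\lambda^{-\vartheta k}, \quad \|q''\|_{L^\infty}\leq c\lambda^{-\vartheta(k-1)}, \quad \|\partial^\alpha q'\|_{L^\infty}\leq c_\alpha\lambda^{\vartheta(|\alpha|-1)} \quad (\alpha\neq0).
\]
The last bound also holds for $F(x,q')$ and $a:=F_q(x,q')$.
Since $\vartheta<1$, the term $AF(x,q')$ decays faster than any power of $\lambda$.
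By Taylor's formula,
\[
  F(x,q)=F(x,q')+aq''+O(\lambda^{-\vartheta(2k-1)}).
\]

We write $\psi(D/\lambda)$ as a convolution and expand $a$ by Taylor's formula.
For every $N$,
\[
  A(aq'')=\sum_{|\alpha|<N}\frac{(-\ri)^{|\alpha|}}{\alpha!\,\lambda^{|\alpha|}}(\partial^\alpha a)\,\varphi\,(\partial^\alpha\psi)(D/\lambda)q''+O(\lambda^{-(1-\vartheta)N}).
\]
For large $\lambda$, we may replace $q''$ by $q$ in the sum.
Since $q\in\cM^r$, each term with $\alpha\neq0$ is $O(\lambda^{-r-1})$.
The term with $\alpha=0$ is $aAq$, and $|a-F_q(x,q)|\leq c\lambda^{-\vartheta(k-1)}\leq c\lambda^{-1}$.
Taking $N$ large, we obtain the claim.
\end{proof}

\section{Conclusion} \label{S:Con}
We studied the surface Navier--Stokes equations \eqref{E:NS} with the moving surface as an unknown.
The balance of normal momentum is a second order equation for the surface, and its type is decided by the stress.
For taut data, the conservation laws determine a unique motion for a short time, uniformly in the viscosity.
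For $\mu>0$, every other initial velocity in $\cV^s$ is a limit of velocities that admit no solution of class $Y^s$.
A model intended for compressed fluid surfaces therefore needs a further effect, such as bending resistance.

We have not optimized the Sobolev indices.
Nonexistence for smooth data is proved when the stress is negative definite at some point.
When it is only indefinite, our result is limited to the finite loss of derivatives in Theorem \ref{T:Ill} (i).
We have also not derived \eqref{E:NS} from a problem in a freely moving thin domain.
Theorem \ref{T:Well} provides the smooth solutions with which such a thin-film limit could be compared.

\end{document}
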